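# Total time reflection of matter waves at any strength of disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sudden change in the couplings of a lattice splits a matter wave into time-reflected and time-refracted parts. In the Su-Schrieffer-Heeger (SSH) chain realized with ultracold atoms, the reflection is partial, and the splitting is lost when the on-site disorder reaches about 0.7 times the coupling. On-site disorder also spoils the known quantum time mirrors. Here we construct a time boundary of finite duration that reflects every incident state, with arbitrarily small error, at any strength of static disorder. It consists only of a spatially uniform modulation of the two SSH couplings. The disorder may be unknown and much stronger than any available coupling. The reflected wave carries on-site phases, which do not affect the populations and are unavoidable in general. Undoing an evolution time $T$ takes a time $T^{2+o(1)}$, or $T^{d+1+o(1)}$ in $d$ dimensions, and we prove these exponents optimal at polynomially small error. For the quasiperiodic disorder of the experiment, the phases disappear and the duration drops to $T^{1+o(1)}$. The same construction restores the time reflection and refraction of the clean chain.

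**Introduction.** A wave in a medium that changes uniformly in time separates into a forward and a backward part [1]. The backward part has been observed in water waves [2] and transmission lines [3]. Following a proposal for synthetic lattices [4], Dong *et al.* observed both parts in an atomic SSH chain [5]. They measured reflection ratios of 0.6 to 0.9, and the two peaks merged at a quasiperiodic disorder strength of about 0.7 times the coupling. Later work tied perfect conversion at isolated momenta to band topology [6,7]. Hu extended this connection to boundaries of finite duration, and found numerically that the conversion collapses at strong disorder [7].

A parallel line of research seeks quantum time mirrors, which make a whole wave packet retrace its path. Phase imprinting [8], mass pulses [9] and sublattice exchange [10] all reverse the hopping. None reverses an on-site potential, and Refs. [9,10] identify this as the limit on the echo. A drive can counteract disorder if it is tailored to the sample site by site [11]. General refocusing schemes invert unknown dynamics, but they need fast control of the full Hilbert space and have a cost that grows with its dimension [12,13]. This leaves open whether a uniform time boundary can reverse a wave in an unknown, strongly disordered lattice.

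In this work, we show that it can, at a cost independent of the lattice size. Uniform pulses carry each atom over a window of nearby sites, so that the two ends of every active bond collect the same unwanted phase. We then prove a matching lower bound on the duration and apply the construction to the disorder of Ref. [5]. All results are analytical.

**Theoretical model.** We consider noninteracting atoms on sites $n\in\mathbb Z$, with $\hbar=1$ and

$$
H(t)=V+X_1(v(t))+X_2(w(t)),\qquad X_a(u)=\sum_{n}^{(a)} g_n u\,|n\rangle\langle n+1|+\text{h.c.}\tag{1}
$$

The sum runs over even $n$ for $a=1$ and odd $n$ for $a=2$, and $V=\sum_nV_n|n\rangle\langle n|$. The disorder is static and obeys only

$$
|V_n|\le\Delta,\qquad 0<g_0\le|g_n|\le1. \tag{2}
$$

The controls are the two complex couplings, with $|v|,|w|\le J$. In a momentum lattice they are set by the amplitudes and phases of the Bragg beams [14]. The ratio $\Delta/J$ is arbitrary. We write $\Lambda=\Delta+J$ and $\gamma=g_0^2J^2/\Lambda$.

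A time boundary is a waveform $v(t),w(t)$ of duration $\tau$, with propagator $U$. We ask it to imitate a target Hamiltonian

$$
H'=\lambda V+X_1(v')+X_2(w'),\qquad |v'|,|w'|\le J,\quad -1\le\lambda\le1 .
$$

*Result 1.* Fix an integer $p\ge1$, and let $T\ge1/\Lambda$ and $0<\epsilon\le1/2$. There is one time boundary such that, for every disorder realization obeying Eq. (2),

$$
\big\|U-D\,e^{-iH'T}\big\|\le\epsilon \tag{3}
$$

in operator norm, where $D$ is a diagonal unitary that depends on the disorder. Its duration satisfies

$$
\tau\le C\,\frac{N^2L^4}{\gamma},\qquad N=\Lambda T\Big(\frac{\Lambda T}{\epsilon}\Big)^{1/2p},\qquad L=\ln\frac{J\Lambda T}{\gamma\epsilon},\tag{4}
$$

with $C$ depending only on $p$.

To obtain total time reflection, let any state $\psi_0$ evolve for a time $T$ under $H_0=V+X_1(v_0)+X_2(w_0)$, and choose $H'=-H_0$. The boundary then returns $D\psi_0$ to within $\epsilon$. All initial populations are recovered, with summed error at most $2\epsilon$. No assumption is made about the momentum, energy or width of the state.

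**Construction of the time boundary.** Only one coupling is on at a time, so the chain is always a set of independent dimers. For a diagonal operator $W$, let $\Pi_aW$ denote $W$ with its entries exchanged within each dimer of type $a$. Let $\mu_a=(V+\Pi_aV)/2$.

The basic element is a chirped pulse of length $t_S$ that exchanges the two sites of every dimer. Up to an error $\eta$, which we restore at the end, its propagator is

$$
S_a=e^{-i\mu_at_S}E_a ,
$$

where $E_a$ is an off-diagonal SU(2) matrix on each dimer (Sec. S1). The phase of $E_a$ depends on the disorder. However, the same pulse with opposite sign gives $\bar S_a=e^{-i\mu_at_S}E_a^{-1}$, so this phase cancels in pairs, as in adiabatic spin echoes [15]:

$$
\bar S_a\,e^{-iW}S_a=\exp\{-i[\Pi_aW+t_S(V+\Pi_aV)]\}. \tag{5}
$$

Alternating swaps move the two sublattices in opposite directions, as in helical Floquet channels [16]. We therefore define

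$$
V^{(j)}_n=V_{n+(-1)^nj},\qquad \Phi[\kappa]=\sum_j\kappa_jV^{(j)} ,
$$

which satisfy

$$
\Pi_1V^{(j)}=V^{(1-j)},\qquad \Pi_2V^{(j)}=V^{(-1-j)}. \tag{6}
$$

Let $e_j$ be the kernel equal to 1 at $j$ and 0 elsewhere.

*Phase plates.* Suppose $\kappa$ is supported on an interval containing 0, and $\kappa_j\ge2t_S$ throughout that interval. Then swaps and waiting periods produce $e^{-i\Phi[\kappa]}$ in a total time $\sum_j\kappa_j$.

To prove this, call

$$
t_S\sum_{i=0}^{m-1}(e_i+e_{i+1})+\sum_{i=0}^m x_ie_i,\qquad x_i\ge0,
$$

a right excursion of depth $m$, and call its mirror image a left excursion. Depth 0 is a waiting period with both couplings off. By Eqs. (5) and (6), a left excursion of depth $m-1$ placed between $S_1$ and $\bar S_1$, followed by a wait, gives any right excursion of depth $m$. The same holds with left and right exchanged and $S_2$ in place of $S_1$. In each case the duration equals the sum of the kernel. One right and one left excursion cover the interval. Their swaps contribute at most $2t_S$ at each $j$, and the waits supply the rest.

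*Layers.* Split the target as $H'=A_1+A_2+A_3$, with

$$
A_1=V+X_1(v'),\qquad A_2=V+X_2(w'),\qquad A_3=(\lambda-2)V .
$$

The Suzuki formula of order $2p$ with $r$ steps approximates $e^{-iH'T}$ by a product $G_M\cdots G_1$ [17]. It has $M=O(r)$ layers $G_m=e^{-isA_a}$ with $|s|\le T/r$, and its error is $O((\Lambda T)^{2p+1}/r^{2p})$. We choose $r=O(N)$ so that this error is at most $\epsilon/2$ and $\Lambda T/r\le1/18$.

Each layer can be carried out in the form $e^{-i\Phi[\rho_m]}G_m$:

- For $A_1$ or $A_2$ with $s\ge0$, apply a constant pulse. Then $\rho_m=0$.
- For $A_3$, do nothing. Then $\rho_m=(2-\lambda)s\,e_0$.
- For $A_1$ or $A_2$ with $s<0$, apply the dimer echo of Sec. S2, which has duration at most $t_E$ and error $\eta$. Then $\rho_m$ is a multiple of $e_0+e_{\pm1}$, with coefficient at most $(t_E+|s|)/2$. This case does not occur for $p=1$.

Set $h=2t_S+t_E+3T/r$. Each layer lasts at most $h$, and each $\rho_m$ is supported in $\{-1,0,1\}$ with $\sum_j|\rho_m(j)|\le h-2t_S$.

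*Growing window.* The leftover phases would spoil the next layer. We cannot remove them, so we enlarge them until they commute with it. Define $I_m=\{-m,\dots,m-1\}$ if $G_m$ is generated by $A_2$, and $I_m=\{1-m,\dots,m\}$ otherwise. Let

$$
F_m=mh\,\mathbf 1_{I_m}.
$$

By Eq. (6), $\Phi[F_m]$ takes equal values on the two sites of every dimer coupled by $G_m$. Hence it commutes with $G_m$.

Just before layer $m$, insert the plate

$$
\kappa_m=F_m-F_{m-1}-\rho_{m-1},\qquad F_0=\rho_0=0. \tag{7}
$$

The interval $I_m$ contains both $I_{m-1}$ and the support of $\rho_{m-1}$. On $I_m$ we have $\kappa_m\ge h-(h-2t_S)=2t_S$, so this plate is available. By induction, the propagator after $m$ layers is

$$
e^{-i\Phi[F_m+\rho_m]}\,G_m\cdots G_1. \tag{8}
$$

This gives Eq. (3) with $D=e^{-i\Phi[F_M+\rho_M]}$. The plate durations telescope to at most $2M^2h+Mh$, so $\tau\le4M^2h$. Section S3 restores the pulse errors and shows that $h=O(L^4/\gamma)$, which completes the proof of Result 1.

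The construction extends to a $d$-dimensional hypercubic lattice with two uniform couplings per axis. There $N^2$ is replaced by $N^{d+1}$ in Eq. (4), as shown in Sec. S4.

**Duration of the time boundary.** The boundary lasts much longer than the evolution it undoes. This cost cannot be avoided, even with far stronger control.

*Result 2.* Let $H_0$ have all couplings equal to $J$ on $\mathbb Z^d$. Consider any protocol $V+H_c(t)$, where $H_c(t)$ is independent of $V$ but may be nonuniform, long-ranged and arbitrarily strong. Suppose it achieves Eq. (3) with $H'=-H_0$ for all $|V_n|\le\Delta$. Then, for $JT\ge C$,

$$
\tau+T\ge c\,T\min\{(JT)^d,\ \epsilon^{-1/2}\}, \tag{9}
$$

where $c,C>0$ depend only on $\Delta/J$ and $d$.

The proof is in Sec. S5. Take $\epsilon=(JT)^{-2d}$. Since $p$ is arbitrary in Eq. (4), the shortest possible duration is then

$$
\tau=T^{\,d+1+o(1)} .
$$

The phases $D$ are also necessary for a uniform boundary. Take $g_n=1$ and $T\ge\pi/\Delta$. Let $V$ be a step of height $x=\pi/(\tau+T)$, located at the origin. A packet translated far to the right acquires the extra phase $e^{-ix\tau}$, compared with the same packet far to the left. Exact reversal requires $e^{+ixT}$ instead. These factors differ by a sign. If $D$ were a global phase, the triangle inequality would therefore force $\epsilon\ge1$.

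**Robustness of time reflection and refraction.** For quasiperiodic disorder, both the phases and the quadratic cost disappear.

*Result 3.* Let $V_n$ obey Eq. (2) and be a finite sum of terms $\Delta_l\cos(2\pi\alpha_ln+\varphi_l)$, with known $\alpha_l\notin\mathbb Z$ and unknown $\Delta_l,\varphi_l$. The bond disorder remains arbitrary within Eq. (2). Then Eq. (3) holds with $D=1$ and $\tau\le CNL^4/\gamma$, where $C$ depends only on $p$ and the $\alpha_l$.

For each $l$, choose an integer $j\ge1$ with $\cos(2\pi\alpha_lj)<0$. The nonnegative kernel $e_j+e_{-j}-2\cos(2\pi\alpha_lj)\,e_0$ annihilates the $l$th term. Convolve these kernels with one another and with a sufficiently long symmetric box. After rescaling, this gives a symmetric kernel $\nu$ with $\Phi[\nu]=0$. Its support is an interval containing $\{-1,0,1\}$, on which $\nu\ge1$.

In place of Eq. (7), apply the plate $h\nu-\rho_m$ after layer $m$. It is at least $2t_S$ on its support, and it cancels the leftover phase exactly. The total duration is $O(Mh)$, and Sec. S3 again bounds the error. This proves Result 3.

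The mechanism is especially simple for the frequency $\alpha=(\sqrt5-1)/4$ of Ref. [5]. There $V_{n+1}+V_{n-1}=-c_\alpha V_n$, with $c_\alpha=-2\cos2\pi\alpha\approx0.72$. Equation (5) gives

$$
\bar S_2e^{-ixV}S_2\;\bar S_1e^{-ixV}S_1=e^{+i[c_\alpha(x+t_S)-2t_S]V}. \tag{10}
$$

Four swaps and two sufficiently long waits thus run the potential backward, whatever its phase and for any amplitude up to $\Delta$.

Time refraction is recovered by choosing $\lambda=0$. For $g_n=1$ and $(v',w')=(v_0,w_1)$, the populations at the exit of the boundary are those of the clean chain a time $T$ after the jump $w_0\to w_1$. Both packets therefore appear with their clean positions and weights at every $\Delta$. By contrast, a single jump to $|w_1|=v_0$ in the quasiperiodic potential produces the Aubry-André model. That model is localized for $\Delta>2v_0$ and almost every phase [18].

The splitting ratio can also be made independent of momentum. Let $\Gamma=(-1)^n$ and $H_{\rm cl}=X_1(v_0)+X_2(w_0)$. Choose $\lambda=0$ and $(v',w')=(v_0e^{2i\theta},w_0e^{-2i\theta})$, so that $H'=e^{i\theta\Gamma}H_{\rm cl}e^{-i\theta\Gamma}$. Since $\Gamma$ anticommutes with $H_{\rm cl}$,

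$$
e^{-iH'T}=e^{i\theta\Gamma}\big[\cos\theta\;e^{-iH_{\rm cl}T}-i\sin\theta\;\Gamma e^{+iH_{\rm cl}T}\big]. \tag{11}
$$

Any state in one band is thus reflected with weight $\sin^2\theta$. Equation (11) is the known sublattice-phase mechanism [9]. Result 1 makes it available in the presence of arbitrary on-site disorder.

**Conclusion.** We have shown that a uniform time boundary with bounded couplings can produce total time reflection, or any chosen splitting into reflection and refraction, at every strength of static disorder. The disorder threshold found in Ref. [5] is therefore specific to the single-jump protocol. Disorder instead sets the duration of the boundary, whose optimal scaling we have determined at polynomially small error.

The construction assumes noninteracting atoms and accurate control of both complex couplings. Its constants are not optimized, and high accuracy will require much longer times than the submillisecond evolution in Ref. [5]. The optimal duration at fixed error and the extension to interacting gases remain open.

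## Supplemental Information

**S1. Swap pulse.** On one dimer, the Hamiltonian is $\mu+\delta\sigma_z+(gu\sigma_++\text{h.c.})$ with $|\delta|\le\Delta$. Choose

$$
u(t)=J\,\mathrm{sech}(t/t_0)\,\exp[-2i\Lambda t_0\ln\cosh(t/t_0)].
$$

A time-dependent rotation about $z$ turns the traceless part into

$$
[\delta-\Lambda\tanh(t/t_0)]\,\sigma_z+|g|J\,\mathrm{sech}(t/t_0)\,\sigma_x .
$$

This is the Demkov-Kunike model [19]. Over the whole time axis, the exact probability of staying on the same site is

$$
P=\frac{\cosh(2\pi\delta t_0)+\cosh\big(2\pi t_0\sqrt{\Lambda^2-|g|^2J^2}\big)}{\cosh(2\pi\delta t_0)+\cosh(2\pi\Lambda t_0)} .
$$

Both $|\delta|$ and the square root are at most $\Lambda-\gamma/2$. Hence $P\le4e^{-\pi\gamma t_0}$.

Truncating the pulse to $|t|\le t_S/2$ changes the interaction-picture propagator by at most the discarded pulse area, which is at most $4Jt_0e^{-t_S/2t_0}$. With

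$$
t_0=\frac{2}{\pi\gamma}\ln\frac8\eta,\qquad t_S=2t_0\ln\frac{16Jt_0}{\eta},
$$

the diagonal elements therefore have modulus at most $\eta/2$. An SU(2) matrix with diagonal modulus $x<1$ lies within $\sqrt2\,x$ of an off-diagonal SU(2) matrix $E$. The swap error is thus at most $\eta$, uniformly over all dimers. Finally, changing the sign of $u$ conjugates the propagator by $\sigma_z$, and $\sigma_zE\sigma_z=-E=E^{-1}$.

**S2. Dimer echo.** For $s<0$, write $e^{-i|s|A_a}=e^{-i\mu_a|s|}R$, with $R\in\mathrm{SU}(2)$ on each dimer. Then $\|R-1\|\le\Lambda|s|\le1/18$. We invert $R$ by the concatenation of Refs. [13,20], using the swap as a flip about an unknown axis. Set $Q_0=R$ and

$$
Q_{q+1}=(\sigma_zE^{-1}Q_qE\sigma_z)\,(E^{-1}Q_qE)\,(\sigma_zQ_q\sigma_z)\,Q_q .
$$

Conjugation by $E$ costs two swaps. Conjugation by $\sigma_z$ only changes the signs of the pulses.

Write $Q_q=1+b_0+i\mathbf b\cdot\boldsymbol\sigma$ and $x=\|Q_q-1\|$. Unitarity gives $x^2=-2b_0$. Up to phases, $\{1,\sigma_z,E,E\sigma_z\}$ is a rotated set of Pauli matrices, so the four conjugates of $\mathbf b\cdot\boldsymbol\sigma$ sum to zero. Expanding the product gives

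$$
\|Q_{q+1}-1\|\le2x^2+6x^2+4x^3+x^4\le9x^2 .
$$

Hence $\|Q_q-1\|\le2^{-2^q}/9$, which is below $\eta$ for $q=\lceil\log_2\log_2(1/\eta)\rceil$.

The sequence $Q_q$ begins with the pulse $R$. Omitting that pulse leaves $R^{-1}$ to within $\eta$. The remaining sequence has duration

$$
t\le t_E:=4^q(T/r+2t_S).
$$

Including the common phase of each dimer, it realizes $e^{-i\mu_a(t+|s|)}e^{+i|s|A_a}$. This has the form used in the main text, with $\rho_m=(t+|s|)(e_0+e_{\pm1})/2$.

**S3. Error budget.** Errors in a product of unitaries add. Each swap and each dimer echo contributes at most $\eta$. We have $T/r\le t_S$ and $4^q=O(\ln^2(1/\eta))$, so $h/t_S=O(\ln^2(1/\eta))$. The number of swaps is at most $\tau/t_S=O(M^2\ln^2(1/\eta))$. The total error is therefore

$$
\epsilon/2+O\big(M^2\eta\ln^2(1/\eta)\big).
$$

Choosing $\eta=c\,\epsilon^2/M^4$ with a small constant $c$ makes it at most $\epsilon$. Then $\ln(J/\gamma\eta)=O(L)$, so $t_S=O(L^2/\gamma)$ and $h=O(L^4/\gamma)$.

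**S4. Higher dimensions.** On $\mathbb Z^d$ there are $2d$ families of dimers. Define $V^{(j)}_n=V_{n'}$ with $n'_i=n_i+(-1)^{n_i}j_i$. A swap along axis $i$ acts on kernels by $j_i\to\pm1-j_i$.

Any kernel supported on a box containing 0, and at least $2dt_S$ on that box, is an available plate. This follows by induction on $d$: in the excursions along the first axis, replace each waiting period by a plate in the other $d-1$ directions.

Use one term $V+X_a$ for each family, together with $(\lambda-2d)V$. Take $h=2dt_S+t_E+(2d+1)T/r$. For the $m$th window, use $I_m$ along the active axis and $\{1-m,\dots,m-1\}$ along the others. Equations (7) and (8) then hold unchanged, and $\tau=O(M^{d+1}h)$. The error budget closes with $\eta=c\,\epsilon^2/M^{2d+2}$. The constants now also depend on $d$.

**S5. Proof of Result 2.** We compare the responses of the two sides of Eq. (3) to a small change of the potential. Positivity arguments of this kind were used for finite systems in Refs. [12,21]. Here we must also allow for the free phases $D$ and use the geometry of the lattice.

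*Response inequality.* Fix $V^0$ with $|V^0_n|\le\Delta/2$, and let $H$ be the corresponding $H_0$. Perturb the potential by $x|0\rangle\langle0|$, where $x=\sqrt\epsilon/(\tau+T)$. For large $JT$, this perturbation is admissible. Denote the perturbed quantities by $U_x$, $H_x$ and $D_x$. The Dyson expansion gives

$$
U_xU_0^\dagger=1-ix\mathcal G+O(\epsilon),\qquad e^{iH_xT}e^{-iHT}=1+ix\mathcal B+O(\epsilon),
$$

where

$$
\mathcal G=\int_0^\tau U_0(\tau,t)|0\rangle\langle0|U_0(\tau,t)^\dagger\,dt,\qquad
\mathcal B=\int_0^Te^{iHs}|0\rangle\langle0|e^{-iHs}\,ds .
$$

Both operators are positive, with traces $\tau$ and $T$. Applying Eq. (3) to both potentials yields

$$
D_0^\dagger D_x=1-ix\mathcal Y+O(\epsilon),\qquad \mathcal Y=D_0^\dagger\mathcal GD_0+\mathcal B .
$$

The left side is diagonal, so the off-diagonal part of $\mathcal Y$ has norm $O(\epsilon/x)$. Now let $\xi$ be supported on at most $\ell^d$ sites, with $|\xi_n|\le1$. Since $\mathcal Y\ge\mathcal B\ge0$ and $\operatorname{tr}\mathcal Y=\tau+T$,

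$$
\langle\xi|\mathcal B|\xi\rangle\le\langle\xi|\mathcal Y|\xi\rangle\le(\tau+T)\big(1+C\ell^d\sqrt\epsilon\big). \tag{12}
$$

It remains to find $V^0$ and $\xi$ for which the left side is at least $cT\ell^d$, with $\ell=\lceil6JT\rceil$.

*A resonant potential.* We first work in one dimension and build the potential from a chosen eigenfunction, following von Neumann and Wigner [22]. Fix $b>0$ with $2J\sinh b=\Delta/2d$, and set

$$
f_n=\begin{cases}\max\{1,\sqrt\ell\,e^{-b|n|}\},&|n|\le\ell,\\ e^{-b(|n|-\ell)},&|n|>\ell.\end{cases}
$$

For large $\ell$, we have $f_\ell=1$ and $|\ln f_{n+1}-\ln f_n|\le b$. Define

$$
\psi_n=\zeta_nf_n,\qquad V^0_n=-J\,\frac{\psi_{n+1}+\psi_{n-1}}{\psi_n},
$$

with signs $\zeta_0=\zeta_1=1$ and $\zeta_{n+2}=-\zeta_n$. Then $H\psi=0$, and $|V^0_n|=J|f_{n+1}-f_{n-1}|/f_n\le\Delta/2d$. Moreover, $\psi_0^2=\ell$ and $\|\psi\|^2\le C\ell$. The spectral measure $\sigma$ of the state $|0\rangle$ therefore has a weight $c_0\ge1/C$ at zero energy.

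Next, truncate the second solution at zero energy:

$$
\chi_n=\psi_n\sum_{j=0}^{n-1}\frac1{\psi_j\psi_{j+1}}\quad(1\le n\le\ell),\qquad\chi_n=0\ \text{otherwise}.
$$

The terms of the sum alternate in sign and do not decrease in modulus. Hence $|\chi_n|\le1/f_{n-1}\le1$. Constancy of the Wronskian gives

$$
H\chi=J\ell^{-1/2}|0\rangle+z,
$$

where $z$ is supported on the sites $\ell$ and $\ell+1$, with entries of modulus at most $J$.

These two sites lie outside the light cone. Indeed, $e^{\hat n}He^{-\hat n}$ has an anti-Hermitian part of norm at most $2J\sinh1<3J$. It follows that $|\langle n|e^{iHs}|0\rangle|\le e^{3JT-n}\le e^{-\ell/2}$ for $n\ge\ell$ and $0\le s\le T$.

Let $y(s)=\langle\chi|e^{iHs}|0\rangle$. Then $y(0)=0$ and $y'(s)=i\langle H\chi|e^{iHs}|0\rangle$. Integrating twice gives

$$
\operatorname{Im}\int_0^Ty\,ds\ \ge\ \frac J{\sqrt\ell}\int\frac{1-\cos\omega T}{\omega^2}\,d\sigma(\omega)-JT^2e^{-\ell/2}
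\ \ge\ JT^2\Big(\frac{c_0}{2\sqrt\ell}-e^{-\ell/2}\Big)\ \ge\ c\,T\sqrt\ell .
$$

In $d$ dimensions, take the separable potential $\sum_iV^0_{n_i}$ and the vector $\xi=\chi^{\otimes d}$. Hölder's inequality gives

$$
\langle\xi|\mathcal B|\xi\rangle=\int_0^T|y|^{2d}\,ds\ \ge\ T\Big(\frac1T\int_0^T|y|\,ds\Big)^{2d}\ \ge\ c\,T\ell^d .
$$

Together with Eq. (12), this proves Eq. (9).
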